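\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lh}{\mathbb{L}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Kirchhoff and Cosserat theories for arbitrarily curved rods]
{Kirchhoff and Cosserat theories for arbitrarily curved rods as $\Gamma$-limits of three-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
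We study thin hyperelastic beams whose shape, length and material depend arbitrarily on the thickness, subject to uniform local bounds. We prove compactness and $\Gamma$-convergence for every small-strain scaling of the energy, under the optimal growth condition, and we determine exactly which limits occur. They are the quadratic, geometrically exact Cosserat rods whose compliance satisfies one linear identity, together with explicitly described degenerate cases, among them the bending-torsion theory. Each of them is attained by coiled wires made of any prescribed homogeneous material.
\end{abstract}

\maketitle

\section{Introduction}

The derivation of one-dimensional models from nonlinear elasticity by $\Gamma$-convergence began with the string theory of E.~Acerbi, G.~Buttazzo and D.~Percivale \cite{ABP}. After the rigidity estimate of G.~Friesecke, R.D.~James and S.~M\"uller \cite{FJM02}, Kirchhoff's bending-torsion theory was obtained for straight beams by M.G.~Mora and S.~M\"uller \cite{MM} and by O.~Pantz \cite{P}. L.~Scardia \cite{S06} proved it for heterogeneous beams around a fixed curve of class $C^2$; see also \cite{PS,BG}, and \cite{S09} for smaller energies. For straight beams, S.~Neukamm \cite{N} then allowed a periodic microstructure, and M.~Marohni\'c and I.~Vel\v{c}i\'c \cite{MV} an arbitrary one. In all these works the mid-fiber is fixed, and the rod obtained in the bending regime can neither extend nor shear.

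A helical spring with many turns behaves differently. It is traditionally replaced by an equivalent rod which does extend and shear \cite{H}; see \cite{GL} for a multiple-scales analysis of its extension and torsion. Wrinkled and highly twisted rods were averaged in \cite{JT,KM}. These studies start from one-dimensional equations.

In this paper we remove from the main theorem of \cite{S06} the assumption that there is a fixed mid-fiber. Our beam $\Omega_h$ is a chain of $N=N_h\to\infty$ cells of size $h$. We only ask that any two consecutive cells form a uniformly bi-Lipschitz copy of a cylinder. Thus the beam may have corners, curvature of order $1/h$ and a rough lateral surface, and its length $Nh$ may diverge while it stays in a bounded set. The mean elastic energy of a deformation $y$ is
\[
E_h(y)=\frac1{Nh^3}\int_{\Omega_h}W_h(x,\nabla y)\,dx .
\]
The density may oscillate arbitrarily in $x$ and may take the value $+\infty$. At infinity we require linear, rather than quadratic, growth from below, which is optimal (Remark~\ref{sharp}). The precise assumptions are in Section~2.

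Section~3 contains the convergence results. Three linear problems on $\Omega_h$ define a bounded sequence of $6\times6$ matrix fields $\C_h$ on $(0,1)$. Let $\C$ be its weak$^*$ limit along a subsequence. In Theorem~\ref{bending} we show that deformations with $N^2E_h\le C$ converge, up to translations and subsequences, to a curve of rigid motions $g(t):x\mapsto\overline R(t)x+c(t)$, and that $N^2E_h$ $\Gamma$-converges to
\begin{equation}\label{intro}
\frac12\int_0^1\C^{-1}\xi\cdot\xi\,dt,\qquad \xi=(\omega,b),\quad \omega\times x=\overline R^T\overline R'x,\quad b=\overline R^Tc' .
\end{equation}
Here $\xi$ is constrained to lie in the range of $\C$. When $\C$ is invertible, \eqref{intro} is the energy of an extensible and shearable Cosserat rod, as in \cite{Si}. The result follows from Theorems~\ref{compact}, \ref{lower} and~\ref{upper}, which give the same limit for $E_h/\eps_h^2$, in terms of a rescaled strain, for \emph{every} sequence $\eps_h\to0$. This includes the intermediate scalings, whose limit in terms of the deformation is trivial \cite{S06}.

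In Section~4 we identify the limits. If the curvature and twist are $o(1/h)$ on average, $\C$ is given by an explicit formula (Theorem~\ref{tube}). It yields the theorem of \cite{S06} for a fixed curve, and a geometrically exact equivalent rod for a helical spring. Finally, Theorem~\ref{closure} gives necessary and sufficient conditions for a field $\C$ to occur. In particular, a bounded, uniformly positive definite field occurs if and only if
\begin{equation}\label{cauchy}
\C_{14}+\C_{25}+\C_{36}=0 .
\end{equation}
Thus exactly $20$ of the $21$ elastic constants of a Cosserat rod can be prescribed. Moreover, every limit is attained by smooth wires of constant cross section made of one given homogeneous material. The limit is of Kirchhoff type precisely when the mid-fibers converge strongly in $L^2$.

Several ingredients have precedents. Linear growth was treated for plates by S.~Conti and G.~Dolzmann \cite{CD}. Our splitting of displacements is a discrete version of that of G.~Griso \cite{G}, and Lemma~\ref{SV} is a form of Saint-Venant's principle \cite{T}. The lower bound uses Tartar's method of oscillating test functions. Equi-integrability of correctors is obtained by truncation also in \cite{MV}. Relation \eqref{cauchy} is known in robotics, where it characterizes the matrices realized by simple springs or simple elastic joints \cite{L,HS}; Lemma~\ref{algebra} is a uniform and stable version of that fact. As in \cite{S06}, we impose no boundary conditions and disregard self-contact.

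\section{Notation and setting of the problem}

The parameter $h\in(0,1)$ runs through a sequence tending to $0$ and is often omitted. The letter $C$ denotes constants independent of $h$. We write $e(u)=\sym\nabla u$, and $\bar z=(0,z_2,z_3)$ for $z\in\R^3$.

Fix a bounded connected Lipschitz open set $D\subset\R^2$ and a constant $K\geq1$. Let $N=N_h\to\infty$ be integers and let $Z=(0,N)\times D$. The beam is $\Omega_h=\Psi_h(Z)$, where
\begin{itemize}
\item[(G)] $\Psi_h:Z\to\R^3$ is one-to-one, $|\Psi_h|\le K$, and
\[
K^{-1}h|z-z'|\le|\Psi_h(z)-\Psi_h(z')|\le Kh|z-z'|\qquad\text{whenever }|z_1-z_1'|\le2 .
\]
\end{itemize}
The bound $|\Psi_h|\le K$ only fixes the unit of length. We regard $z_1$ and $t_h=z_1/N$ as functions on $\Omega_h$. We set
\[
V_k=\Psi_h\big((k-1,k)\times D\big),\qquad I_k=\big(\tfrac{k-1}N,\tfrac kN\big)\qquad(1\le k\le N),
\]
\[
\theta_k=(1-|z_1-k|)_+,\qquad U_k=\{\theta_k>0\}\subset\Omega_h\qquad(0\le k\le N).
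\]
On $V_k=U_{k-1}\cap U_k$ we have $\theta_{k-1}+\theta_k=1$. The barycenter of $V_k$ is $x_k$, and $\bar\gamma_h$ is the step function equal to $x_k$ on $I_k$. We use the measures $d\nu=h^{-3}dx$ and $\mu=\nu/N$, so that $\nu(V_k)$ and $\mu(\Omega_h)$ are of order one.

The energy of $y\in W^{1,1}(\Omega_h;\R^3)$ is $E_h(y)=\int W_h(x,\nabla y)\,d\mu$. The Borel function $W_h:\Omega_h\times\mathbb M^{3\times3}\to[0,+\infty]$ satisfies, for a.e.\ $x$:
\begin{itemize}
\item[(W1)] $W_h(x,RF)=W_h(x,F)$ for all $R\in SO(3)$;
\item[(W2)] $W_h(x,F)\ge K^{-1}\min\{d,d^2\}$, where $d=\dist(F,SO(3))$;
\item[(W3)] there are quadratic forms $Q_h(x,G)=\Lh(x)G:G$, with $\Lh$ symmetric and measurable, and measurable functions $\varrho_h(\cdot,r)\ge0$, such that
\begin{gather*}
K^{-1}|\sym G|^2\le Q_h(x,G)\le K|\sym G|^2,\\
\big|W_h(x,Id+G)-\tfrac12Q_h(x,G)\big|\le\varrho_h(x,r)|G|^2\quad\text{for }|G|\le r,\\
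\lim_{r\to0}\limsup_{h\to0}\int\varrho_h(x,r)\,d\mu=0 .
\end{gather*}
\end{itemize}
The hypotheses of \cite{S06} imply these. Indeed, there $W$ is of class $C^2$ and comparable to $d^2$ near $SO(3)$, so (W3) follows by dominated convergence.

Let $SE(3)$ be the group of rigid motions. Let $\mathcal R$ be the space of maps $r(x)=\omega\times x+b$, which we identify with $(\omega,b)\in\R^6$. Both lie in the space of affine maps, normed by $\|r\|=|\nabla r|+|r(0)|$. For $x\in\R^3$ define the $6\times3$ matrix $T_x$ by $T_x\omega=(\omega,x\times\omega)$; this is the infinitesimal rotation $\omega$ about the point $x$. For $\lambda=(m,n)\in\R^6$, consisting of a moment and a force,
\begin{equation}\label{dual}
T_x^T\lambda=m-x\times n,\qquad \lambda\cdot r=T_x^T\lambda\cdot\omega+n\cdot r(x).
\end{equation}

\emph{The strain.} Fix any positive sequence $\eps=\eps_h\to0$. Given a deformation $y_h$, let $g_k\in SE(3)$ be any minimizer of $\int_{U_k}|y_h-g|\,dx$, and let $R_k=\nabla g_k$. The strain of $y_h$ is the step function, with values in the affine maps,
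\begin{equation}\label{strain}
\xi_h(t)=\xi_k:=\eps^{-1}\big(g_{k-1}^{-1}\circ g_k-\id\big)\qquad\text{for }t\in I_k .
\end{equation}
All the results hold for every choice of the minimizers.

\emph{The compliance.} Let $\mathcal H$ be the space of $u\in W^{1,2}(\Omega_h;\R^3)$ which vanish on the base $z_1=0$ and agree with some $r(u)\in\mathcal R$ on the base $z_1=N$. For $\lambda\in\R^6$ let $u_\lambda\in\mathcal H$ minimize
\begin{equation}\label{linear}
\frac12\int Q_h(x,e(u))\,d\nu-\lambda\cdot r(u).
\end{equation}
It exists and is unique by Lemma~\ref{korn} below. Define symmetric matrix fields $A_h$ and $\C_h$ on $(0,1)$ by
\begin{equation}\label{compliance}
A_h(t)m\cdot m=\int_{V_k}Q_h\big(x,e(u_{(m,0)})\big)\,d\nu\quad(t\in I_k),\qquad
\C_h=T_{\bar\gamma_h}A_hT_{\bar\gamma_h}^T .
\end{equation}

We shall need some local norms. For a vector field $w$ put $[w]=|\nabla w|+|w|/h$, and for an affine map $r$ put $|r|_k=\sup_{V_k}[r]$. Each $V_k$ contains a ball of radius $h/C$ and has diameter at most $Ch$. Hence $|r|_k$ is uniformly comparable to $|r|_{k\pm1}$ and to $h^{-1}\int_{V_k}|r|\,d\nu$. Moreover $\|r\|\le C|r|_k$.

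A \emph{pair} $(\eta,w)$ consists of a step function $\eta$, with value $\eta_k\in\mathcal R$ on $I_k$, and of a field $w\in W^{1,2}(\Omega_h;\R^3)$. It is \emph{clamped} if $w$ vanishes on both bases. On $V_k$ we set
\[
e(\eta,w)=e(w+\theta_k\eta_k)=e(w)+\sym(\eta_k\otimes\nabla z_1),\qquad [\eta,w]=|\eta_k|_k+[w],
\]
so that $|e(\eta,w)|\le C[\eta,w]$. A sequence of pairs is \emph{bounded} if $\int[\eta,w]^2d\mu\le C$. For a Lipschitz function $\phi$ of $z_1$, the pair $\phi\cdot(\eta,w):=((\phi(k)\eta_k)_k,\phi w)$ satisfies
\begin{equation}\label{leibniz}
\big|e(\phi\cdot(\eta,w))-\phi\,e(\eta,w)\big|\le C\,\|\phi'\|_{L^\infty(k-1,k)}\,[\eta,w]\qquad\text{on }V_k .
\end{equation}

\section{Derivation of the limit theory}

Throughout this section (G) and (W1)--(W3) are assumed.

\subsection{Compactness}
We use two results of \cite{FJM02} (Theorem 3.1 and Proposition A.1). For the uniformity of the constant see also \cite{FJM06}.

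\begin{thm}\label{FJM}
Let $U$ be a dilate of a $K$-bi-Lipschitz image of a bounded Lipschitz domain $U_*\subset\R^3$. There is $C=C(U_*,K)$ with the following properties.
\begin{itemize}
\item[(a)] For every $y\in W^{1,2}(U;\R^3)$ there is $R\in SO(3)$ with $\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}$.
\item[(b)] For every $y\in W^{1,1}(U;\R^3)$ and $M>0$ there is $\tilde y\in W^{1,\infty}(U;\R^3)$ with $|\nabla\tilde y|\le CM$ and $M|\{y\ne\tilde y\}|\le C\int_{\{|\nabla y|>M\}}|\nabla y|\,dx$.
\end{itemize}
\end{thm}

\begin{rem}
Part (b) and the Poincar\'e inequalities pass from $U_*$ to $U$ by a change of variables. For (a), the estimate on Whitney cubes and a partition of unity give a field $F$ with $\int|\nabla y-F|^2+\dist^2(x,\partial U)|\nabla F|^2\le C\int\dist^2(\nabla y,SO(3))$. One concludes by the weighted Poincar\'e inequality, which is bi-Lipschitz invariant. Linearizing (a) gives Korn's inequality with a uniform constant.
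\end{rem}

\begin{lem}\label{mixed}
Let $\mathcal E_k=\int_{U_k}W_h(x,\nabla y)\,d\nu$. Then $y-g_k=a+b$ on $U_k$, with
\[
\int_{U_k}[a]^2\,d\nu+\int_{U_k}[b]\,d\nu\le C\mathcal E_k .
\]
\end{lem}

\begin{proof}
Apply Theorem~\ref{FJM}(b) with $M=4$. By (W2), $|\nabla y|\le CW_h$ where $|\nabla y|>4$. Therefore
\[
\nu(\{y\neq\tilde y\})+\int_{U_k}|\nabla y-\nabla\tilde y|\,d\nu\le C\mathcal E_k .
\]
Since $\nabla\tilde y$ is bounded and equals $\nabla y$ a.e.\ on $\{y=\tilde y\}$, (W2) also gives $\int_{U_k}\dist^2(\nabla\tilde y,SO(3))\,d\nu\le C\mathcal E_k$. By Theorem~\ref{FJM}(a) and the Poincar\'e inequalities in $L^2$ and $L^1$, the assertion holds with some $g\in SE(3)$ in place of $g_k$. The minimality of $g_k$ gives
\[
\sup_{U_k}\,[g-g_k]\le\frac Ch\int_{U_k}|y-g|\,d\nu\le C\big(\sqrt{\mathcal E_k}+\mathcal E_k\big).
\]
We add $g-g_k$ to $a$ if $\mathcal E_k\le1$, and to $b$ otherwise.
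\end{proof}

\begin{thm}\label{compact}
Let $E_h(y_h)\le C\eps^2$, and set $G_h=\eps^{-1}(R_{k-1}^T\nabla y_h-Id)$ on $V_k$. Then $G_h$ is bounded in $L^1(\mu)$, and there is a bounded sequence of pairs $(\eta,w)$ such that
\begin{equation}\label{lin}
\int_0^1\|\xi_h-\eta\|\,dt+\int|\sym G_h-e(\eta,w)|\,d\mu\le C\eps .
\end{equation}
In particular, a subsequence of $(\xi_h)$ converges weakly in $L^1$ to some $\xi\in L^2((0,1);\mathcal R)$.
\end{thm}

\begin{proof}
Put $\bar{\mathcal E}_k=\mathcal E_{k-1}+\mathcal E_k$, so that $\sum_k\bar{\mathcal E}_k\le CN\eps^2$. By Lemma~\ref{mixed}, $f_k:=\eps^{-1}(g_k^{-1}\circ y_h-\id)=a_k+b_k$ on $U_k$, with
\[
\int_{U_k}[a_k]^2\,d\nu\le C\mathcal E_k/\eps^2,\qquad\int_{U_k}[b_k]\,d\nu\le C\mathcal E_k/\eps .
\]
As $G_h=\nabla f_{k-1}$ on $V_k$, it is bounded in $L^1(\mu)$. With $P_k=R_{k-1}^TR_k=Id+\eps\nabla\xi_k$ we have
\begin{equation}\label{overlap}
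f_{k-1}=\xi_k+P_kf_k\qquad\text{on }V_k .
\end{equation}
Hence $\eps|\xi_k|_k\le C(\bar{\mathcal E}_k^{1/2}+\bar{\mathcal E}_k)$. Since $P_k$ is a rotation, it follows that $|P_k-Id|\le C\bar{\mathcal E}_k^{1/2}$. The identity $2\sym(P_k-Id)=-(P_k-Id)^T(P_k-Id)$ then gives $|\sym\nabla\xi_k|\le C\bar{\mathcal E}_k/\eps$.

Define $\eta_k(x)=\xi_k(x_k)+(\skw\nabla\xi_k)(x-x_k)$ if $\bar{\mathcal E}_k\le1$, and $\eta_k=0$ otherwise. In both cases
\[
|\eta_k|_k\le C\bar{\mathcal E}_k^{1/2}/\eps,\qquad|\xi_k-\eta_k|_k\le C\bar{\mathcal E}_k/\eps .
\]
With $w=\sum_k\theta_ka_k$ we obtain a bounded sequence of pairs. By \eqref{overlap}, on $V_k$,
\[
f_{k-1}-(w+\theta_k\eta_k)=b_{k-1}+\theta_k\big(\xi_k-\eta_k+(P_k-Id)a_k+P_kb_k-b_{k-1}\big).
\]
For each term on the right, $\int_{V_k}[\,\cdot\,]\,d\nu\le C\bar{\mathcal E}_k/\eps$. Summing over $k$ proves \eqref{lin}. The last assertion holds because $\eta$ is bounded in $L^2((0,1);\mathcal R)$.
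\end{proof}

\subsection{The linear problem}
We now study the solutions of \eqref{linear}. They will serve as test fields in the lower bound and as correctors in the upper bound.

\begin{lem}\label{korn}
For every $u\in\mathcal H$ there is a clamped pair with $e(\eta,w)=e(u)$, $\sum_k\eta_k=r(u)$ and
\[
\int_{V_k}[\eta,w]^2\,d\nu\le C\int_{U_{k-1}\cup U_k}|e(u)|^2\,d\nu\qquad\text{for all }k .
\]
Conversely, for every clamped pair there is $u\in\mathcal H$ satisfying the two identities.
\end{lem}

\begin{proof}
By the inequalities of Korn and Poincar\'e there are $r_k\in\mathcal R$ with $\int_{U_k}[u-r_k]^2d\nu\le C\int_{U_k}|e(u)|^2d\nu$. For $r\in\mathcal R$ we have
\[
|r|_1\le Ch^{-1}\|r\circ\Psi_h\|_{L^2(\{0\}\times D)}.
\]
Otherwise, rescaling and the Arzel\`a--Ascoli theorem would produce a nonzero element of $\mathcal R$ vanishing on a bi-Lipschitz image of $D$, whereas its zero set is at most a line. By the trace inequality we may therefore take $r_0=0$, and likewise $r_N=r(u)$. Set $\eta_k=r_k-r_{k-1}$ and $w=\sum_k\theta_k(u-r_k)$. Then $u=w+r_{k-1}+\theta_k\eta_k$ on $V_k$, and the first assertion follows. The same formula, with $r_k=\eta_1+\dots+\eta_k$, proves the converse.
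\end{proof}

The Euler--Lagrange equation of \eqref{linear} therefore reads
\begin{equation}\label{EL}
\int\Lh e(u_\lambda):e(\eta,w)\,d\nu=\sum_k\lambda\cdot\eta_k\qquad\text{for all clamped pairs }(\eta,w).
\end{equation}

\begin{lem}\label{SV}
For all $j$ and $\lambda=(m,n)$,
\begin{equation}\label{local}
\int_{V_j}|e(u_\lambda)|^2\,d\nu\le C\big(|T_{x_j}^T\lambda|^2+h^2|n|^2\big).
\end{equation}
Moreover $C^{-1}Id\le A_h\le C\,Id$, and for $t\in I_j$
\begin{equation}\label{gram}
\Big|\int_{V_j}\Lh e(u_\lambda):e(u_{\lambda'})\,d\nu-\C_h(t)\lambda\cdot\lambda'\Big|\le Ch|\lambda||\lambda'| .
\end{equation}
\end{lem}

\begin{proof}
Let $(\eta,w)$ be the pair of $u_\lambda$. Let $s_k^2=\int_{V_k}|e(u_\lambda)|^2d\nu$, with $s_0=s_{N+1}=0$, and let $\bar s_k=s_{k-1}+s_k+s_{k+1}$. Put $l_k=|T_{x_k}^T\lambda|+h|n|$. By \eqref{dual}, $|\lambda\cdot\eta_k|\le Cl_k\bar s_k$. Test \eqref{EL} with $\phi\cdot(\eta,w)$, where $\phi=\exp(-\beta|z_1-j|)$ and $0<\beta\le1$. By \eqref{leibniz},
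\[
\sum_k\phi(k)s_k^2\le C\beta\sum_k\phi(k)s_k\bar s_k+C\sum_k\phi(k)l_k\bar s_k ,
\]
with $C$ independent of $\beta$. Neighbouring weights are comparable. For a small fixed $\beta$, Young's inequality thus gives $s_j^2\le C\sum_k\phi(k)l_k^2$. Since $|x_k-x_j|\le Ch|k-j|$, we have $l_k\le C(1+|k-j|)l_j$. This proves \eqref{local}, and with it the upper bound on $A_h$.

For the lower bound, take $\lambda=(m,0)$ in \eqref{EL}, with $w=0$, $\eta_j=T_{x_j}m$ and all other $\eta_k=0$. We get $|m|^2\le C|m|s_j$.

Finally, \eqref{local} applied to $\lambda-(T_{x_j}^T\lambda,0)$ shows that the strains of $u_\lambda$ and $u_{(T_{x_j}^T\lambda,0)}$ differ by at most $Ch|n|$ in $L^2(V_j,\nu)$. This gives \eqref{gram}.
\end{proof}

Since $W_h$ may be infinite away from $SO(3)$, we need bounded approximations of these solutions.

\begin{lem}\label{trunc}
Let $|\lambda|\le1$ and let $(\eta,w)$ be the pair of $u_\lambda$. For every integer $J\geq 1$ there is $w^J$ such that
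\[
[\eta,w^J]\le C2^J,\qquad\int|e(w-w^J)|^2\,d\mu\le\frac CJ+\frac{C2^J}N ,
\]
with $C$ independent of $J$.
\end{lem}

\begin{proof}
By the last two lemmas, $\int_{V_k}[\eta,w]^2d\nu\le C$ for every $k$. Extend $\tilde w=h^{-1}w\circ\Psi_h$ from $Z$ to $\R^3$, using a fixed extension operator in $(z_2,z_3)$, and reflection and cut-off at the ends. Then $\|\tilde w\|^2_{W^{1,2}(\R^3)}\le CN$. Let $H$ be the maximal function of $|\tilde w|+|\nabla\tilde w|$. We have
\[
\sum_{j\ge1}4^j|\{H>2^j\}|\le C\int H^2\,dz\le CN ,
\]
so there is $j\le J$ with $4^j|\{H>2^j\}|\le CN/J$. Up to a null set, $\tilde w$ is bounded by $2^j$ and is $C2^j$-Lipschitz on $\{H\le2^j\}$, see \cite{AF}. Extending it from this set and returning to $\Omega_h$, we obtain $w^J$ with $[w^J]\le C2^j$. The set $Y=\{w\ne w^J\}$ satisfies $4^j\nu(Y)\le CN/J$.

Let $F=e(w-w^J)$. Test \eqref{EL} with the clamped pair $\big(0,(1-\theta_0-\theta_N)(w-w^J)\big)$. The cut-off acts only on $V_1\cup V_N$, so $|\int\Lh e(u_\lambda):F\,d\nu|\le C2^J$. Now $F=0$ a.e.\ outside $Y$, and $|e(u_\lambda)-F|=|e(\eta,w^J)|\le C2^j$. Hence
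\[
\int|F|^2\,d\nu\le C2^J+C2^j\int_Y|F|\,d\nu .
\]
Young's inequality concludes the proof.
\end{proof}

By Lemma~\ref{SV}, $\C_h$ is bounded in $L^\infty$. \emph{For the rest of this section we pass to a subsequence, independent of $\eps$, such that}
\begin{equation}\label{weak}
\C_h\ws\C\qquad\text{in }L^\infty(0,1).
\end{equation}
For $\xi\in L^2((0,1);\mathcal R)$ we define
\begin{equation}\label{I}
I(\xi)=\sup_{\lambda\in C_c^\infty((0,1);\R^6)}\int_0^1\Big(\lambda\cdot\xi-\frac12\C\lambda\cdot\lambda\Big)dt ,
\end{equation}
and we set $I=+\infty$ on all other functions. By density and pointwise maximization, $I(\xi)=\frac12\int_0^1\C^{-1}\xi\cdot\xi\,dt$ if $\xi(t)$ lies a.e.\ in the range of $\C(t)$, the inverse being taken on that range. Otherwise $I(\xi)=+\infty$. In particular $I$ determines $\C$.

Let $u^1,\dots,u^6$ be the solutions of \eqref{linear} for the canonical basis of $\R^6$, with pairs $(\eta^i,w^i)$. For $\lambda\in C_c^\infty((0,1);\R^6)$ set
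\[
S^\lambda=\sum_i\lambda_i(t_h)\,e(u^i),\qquad(\eta^\lambda,w^\lambda)=\sum_i\lambda_i(t_h)\cdot(\eta^i,w^i).
\]
Define $w^{\lambda,J}$ in the same way from the truncations of the $w^i$.

\begin{lem}\label{test}
As $h\to0$, with constants depending on $\lambda$ but not on $J$:
\begin{itemize}
\item[(a)] $\int\Lh S^\lambda:S^{\lambda'}d\mu\to\int_0^1\C\lambda\cdot\lambda'\,dt$;
\item[(b)] $\int\Lh S^\lambda:e(\eta,w)\,d\mu-\int_0^1\lambda\cdot\eta\,dt\to0$ for every bounded sequence of pairs;
\item[(c)] $[\eta^\lambda,w^{\lambda,J}]\le C2^J$ and $\limsup_h\int|S^\lambda-e(\eta^\lambda,w^{\lambda,J})|^2d\mu\le C/J$;
\item[(d)] $\eta^\lambda\ws\C\lambda$ in $L^\infty(0,1)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{gram} and \eqref{weak}. For (b), test the equation of $u^i$ with the clamped pair $\lambda_i(t_h)\cdot(\eta,w)$, divide by $N$ and sum over $i$. The error from \eqref{leibniz} is $O(1/N)$. By \eqref{leibniz} again, $S^\lambda-e(\eta^\lambda,w^\lambda)\to0$ in $L^2(\mu)$, so (c) follows from Lemma~\ref{trunc}. Finally, (b) and (a) give $\int\lambda'\cdot\eta^\lambda\,dt\to\int\C\lambda\cdot\lambda'\,dt$ for every test function $\lambda'$. This is (d).
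\end{proof}

\subsection{Bound from below}

\begin{thm}\label{lower}
If the strains of $y_h$ converge to $\xi$ weakly in $L^1$, then
\[
I(\xi)\le\liminf_{h\to0}\eps^{-2}E_h(y_h).
\]
\end{thm}

\begin{proof}
We may assume that the right-hand side is a finite limit. Let $G_h$ and $(\eta,w)$ be as in Theorem~\ref{compact}, so that $\eta\rightharpoonup\xi$ in $L^2$. Fix $\lambda\in C_c^\infty((0,1);\R^6)$ and $M>0$. The set $Y=\{|G_h|\le M,\ |e(\eta,w)|\le M\}$ satisfies $\mu(\Omega_h\setminus Y)\le C/M$. If $\eps M\le r$, then by (W1) and (W3), on $Y$,
\[
\eps^{-2}W_h(x,\nabla y_h)+M^2\varrho_h(x,r)\ge\tfrac12Q_h(x,G_h)\ge\Lh S^\lambda:\sym G_h-\tfrac12Q_h(x,S^\lambda).
\]
On $Y$ the difference $\sym G_h-e(\eta,w)$ is bounded, so by \eqref{lin} it tends to $0$ in $L^2(\mu)$. We integrate over $Y$, and let $h\to0$ and then $r\to0$. Using Lemma~\ref{test}(a), we get
\[
\lim_h\eps^{-2}E_h(y_h)\ge\liminf_h\int_Y\Lh S^\lambda:e(\eta,w)\,d\mu-\frac12\int_0^1\C\lambda\cdot\lambda\,dt .
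\]
By Lemma~\ref{test}(c), for every $J$,
\[
\limsup_h\int_{\Omega_h\setminus Y}|S^\lambda|^2d\mu\le C\Big(\frac1J+\frac{4^J}M\Big).
\]
Since $e(\eta,w)$ is bounded in $L^2(\mu)$, Lemma~\ref{test}(b) now yields
\[
\lim_h\eps^{-2}E_h(y_h)\ge\int_0^1\Big(\lambda\cdot\xi-\frac12\C\lambda\cdot\lambda\Big)dt-C\Big(\frac1J+\frac{4^J}M\Big)^{1/2}.
\]
Let $M\to\infty$, then $J\to\infty$, and take the supremum over $\lambda$.
\end{proof}

\subsection{Bound from above}

\begin{thm}\label{upper}
If $I(\xi)<+\infty$, there are $y_h\in W^{1,\infty}(\Omega_h;\R^3)$ whose strains converge to $\xi$ weakly in $L^1$ and such that $\eps^{-2}E_h(y_h)\to I(\xi)$.
\end{thm}

\begin{proof}
Suppose first that $\xi=\C\lambda$ with $\lambda\in C_c^\infty((0,1);\R^6)$. Fix $J$ and write $(\eta,w)=(\eta^\lambda,w^{\lambda,J})$. Let $\exp(\eps\eta_k)\in SE(3)$ be the flow of $\eta_k$ at time $\eps$. Its power series shows that $|\exp(\eps\eta_k)-\id-\eps\eta_k|_k\le C_J\eps^2$. Define
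\[
\tilde g_0=\id,\qquad\tilde g_k=\tilde g_{k-1}\circ\exp(\eps\eta_k),\qquad y_h=\sum_k\theta_k\;\tilde g_k\circ(\id+\eps w).
\]
On $V_k$ we have
\begin{equation}\label{ansatz}
\begin{split}
\tilde g_{k-1}^{-1}\circ y_h&=\id+\eps w+\theta_k\,\big(\exp(\eps\eta_k)-\id\big)\circ(\id+\eps w)\\
&=\id+\eps(w+\theta_k\eta_k)+q_k,\qquad[q_k]\le C_J\eps^2 .
\end{split}
\end{equation}
By (W1), (W3) and Lemma~\ref{test}(a),(c),
\[
\limsup_h\eps^{-2}E_h(y_h)=\limsup_h\frac12\int Q_h(x,e(\eta,w))\,d\mu\le I(\xi)+CJ^{-1/2}.
\]

To find the strain of $y_h$, note that $[y_h-\tilde g_k]\le C_J\eps$ on $U_k$, by \eqref{ansatz}. By minimality, every best fit has the form $g_k=\tilde g_k\circ(\id+\eps\zeta_k)$, with $\zeta_k$ affine and $\|\zeta_k\|\le C_J$. Therefore
\[
\|\xi_k-\eta_k-(\zeta_k-\zeta_{k-1})\|\le C_J\eps .
\]
The step function with values $\zeta_k-\zeta_{k-1}$ is bounded and its primitive is $O(1/N)$. Hence $\xi_h\ws\C\lambda$ by Lemma~\ref{test}(d), uniformly in the choice of the $g_k$.

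In general, $\xi=\C^{1/2}\psi$ with $\psi(t)$ in the range of $\C(t)$ and $I(\xi)=\frac12\|\psi\|_{L^2}^2$. Since $\psi$ is orthogonal to the kernel of the self-adjoint operator $\C^{1/2}$ on $L^2$, there are test functions $\lambda_i$ with $\C^{1/2}\lambda_i\to\psi$ in $L^2$. Then $\C\lambda_i\to\xi$ in $L^2$ and $I(\C\lambda_i)\to I(\xi)$. A diagonal choice gives $y_h$ with
\[
\limsup_h\eps^{-2}E_h(y_h)\le I(\xi),\qquad\sup_t\Big\|\int_0^t(\xi_h-\xi)\Big\|\to0 .
\]
By Theorem~\ref{compact}, $\xi_h\rightharpoonup\xi$ in $L^1$. Theorem~\ref{lower} gives the convergence of the energies.
\end{proof}

\subsection{The bending regime}
For $\eps=1/N$ the result can be stated in terms of the deformations alone. Given $g\in L^1((0,1);SE(3))$, with linear part $\overline R$, we write $y_h\to g$ if
\begin{equation}\label{conv}
\int\Big(\big|y_h(x)-g(t_h(x))(x)\big|+\big|\nabla y_h(x)-\overline R(t_h(x))\big|\Big)d\mu\to0 .
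\end{equation}
Set $\mathcal I(g)=I(\overline R^Tg')$ if $g\in W^{1,2}((0,1);SE(3))$, and $\mathcal I(g)=+\infty$ otherwise. This is the functional \eqref{intro}.

\begin{thm}\label{bending}
Assume \textup{(G)}, \textup{(W1)--(W3)} and \eqref{weak}.
\begin{itemize}
\item[(a)] If $N^2E_h(y_h)\le C$, there are $c_h\in\R^3$ and $g\in W^{1,2}((0,1);SE(3))$ such that $y_h-c_h\to g$ along a subsequence. If also $W_h\ge K^{-1}\dist^2(\cdot,SO(3))$, then $\nabla y_h-\overline R(t_h)\to0$ in $L^2(\mu)$.
\item[(b)] If $y_h\to g$, then $\mathcal I(g)\le\liminf_hN^2E_h(y_h)$.
\item[(c)] If $\mathcal I(g)<+\infty$, there are $y_h\in W^{1,\infty}(\Omega_h;\R^3)$ with $y_h\to g$ and $N^2E_h(y_h)\to\mathcal I(g)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Translate $y_h$ so that $g_0(0)=0$. Let $g^h$ be the piecewise affine curve, in the space of affine maps, with $g^h(k/N)=g_k$. By \eqref{strain}, $(g^h)'=R_{k-1}\xi_k$ on $I_k$. By Theorem~\ref{compact} these derivatives are equi-integrable. Along a subsequence, $\xi_h\rightharpoonup\xi\in L^2$ and $g^h$ converges uniformly to a curve $g$ in $SE(3)$, with $g'=\overline R\xi$. Lemma~\ref{mixed} gives $\sum_k\int_{V_k}[y_h-g_k]\,d\mu\le C/N$, and \eqref{conv} follows.

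Under the quadratic lower bound, $\dist(\nabla y_h,SO(3))\to0$ in $L^2(\mu)$. Since $|\nabla y_h-\overline R(t_h)|\le\dist(\nabla y_h,SO(3))+2\sqrt3$, convergence in $L^1(\mu)$ improves to convergence in $L^2(\mu)$.

(b) Pass to a subsequence realizing the lower limit, which we may assume finite. By \eqref{conv}, the curve given by (a) differs from $g$ by a constant translation. Hence $g\in W^{1,2}$ and $\xi_h\rightharpoonup\overline R^Tg'$, so Theorem~\ref{lower} applies.

(c) Apply Theorem~\ref{upper} to $\xi=\overline R^Tg'$, and compose $y_h$ with rigid motions so that $g_0=g(0)$. As in (a), every limit of $g^h$ solves the same linear Cauchy problem as $g$. Thus $y_h\to g$.
\end{proof}

\begin{rem}[Optimality of the growth condition]\label{sharp}
Let $W(F)=\phi(\dist(F,SO(3)))$, where $\phi$ is nondecreasing and $\phi(d)=d^2$ near $0$. If (W2) fails for every $K$, then $\liminf_{d\to\infty}\phi(d)/d=0$. The deformation
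\[
y(x)=x+\min\{1,(z_1-N/2)_+/\delta\}\,e_1
\]
has energy at most $C_h\delta\,\phi(C_h/\delta)$, which can be made arbitrarily small at fixed $h$. We obtain a sequence with $N^2E_h(y_h)\to0$ and a discontinuous limit, so Theorem~\ref{bending}(a) fails.
\end{rem}

\section{Identification of the limit models}

\subsection{Beams with a constant cross section}
Let $\gamma_h:[0,L_h]\to\R^3$ be a curve with a Lipschitz frame $R_{0,h}:[0,L_h]\to SO(3)$ such that $R_{0,h}e_1=\gamma_h'$. Set
\begin{equation}\label{tubemap}
N=\lfloor L_h/h\rfloor,\qquad\Psi_h(z)=\gamma_h(s)+hR_{0,h}(s)\bar z,\qquad s=L_hz_1/N .
\end{equation}
Besides the hypotheses of Section~2, we assume
\begin{equation}\label{slow}
h\|R_{0,h}'\|_{L^\infty}\le C,\qquad\frac h{L_h}\int_0^{L_h}|R_{0,h}'|\,ds\to0,\qquad Q_h(\Psi_h(z),G)=Q(z_1/N,z_2,z_3,G),
\end{equation}
with $Q$ independent of $h$. The two-sided estimate in (G) is automatic for small $h$ if $h\|R_{0,h}'\|_{L^\infty}\to0$. Indeed, $h^{-1}\nabla\Psi_h$ is then uniformly close to a constant rotation on every convex cylinder of fixed size around the $z_1$-axis.

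For $R\in SO(3)$ define symmetric matrices $B$ and $A^0$ by
\begin{equation}\label{cell}
\begin{gathered}
B(t,R)p\cdot p=\min_{b\in\R^3,\ \alpha\in W^{1,2}(D;\R^3)}\int_DQ\big(t,z_2,z_3,R\,(p\times\bar z+b\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\,R^T\big)\,dz_2\,dz_3,\\
A^0(t,R)=RB(t,R)^{-1}R^T .
\end{gathered}
\end{equation}
This is the minimum problem defining the form $Q_2$ in \cite{S06}.

\begin{thm}\label{tube}
Under these assumptions, with $\gamma_h$ and $R_{0,h}$ evaluated at $L_ht$,
\[
\C_h-T_{\gamma_h}A^0(t,R_{0,h})T_{\gamma_h}^T\ws0\qquad\text{in }L^\infty(0,1).
\]
\end{thm}

\begin{proof}
For $X=(p,b,\alpha)$ let $S_X=\sym(p\times\bar z+b\,|\,\partial_2\alpha\,|\,\partial_3\alpha)$. Without changing $p$ or $S_X$, we can normalize $X$ by $b_2=b_3=0$, $\int_D\alpha=0$ and $\int_D(\partial_2\alpha_3-\partial_3\alpha_2)=0$. If $S_X=0$, the entry $11$ gives $b_1=p_2=p_3=0$, and the curl of the entries $12,13$ gives $p_1=0$. Then $\alpha=0$. By Korn's inequality, and since $(p,b)$ is finite-dimensional, $\|S_X\|_{L^2(D)}$ is an equivalent norm on normalized triples. In particular $B$ is uniformly positive definite.

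Fix $m\in\R^3$. Let $X(t,R)=(p,b,\alpha)$ be the normalized minimizer of $\frac12\int_DQ(t,\cdot,RS_XR^T)-m\cdot Rp$. Let $\Sigma(t,R)=R^T\,\mathbb L(RS_XR^T)\,R$, where $\mathbb L$ is the tensor of $Q$. Then, for all triples $(p',b',\alpha')$,
\begin{equation}\label{crossEL}
\int_D\Sigma:(p'\times\bar z+b'\,|\,\partial_2\alpha'\,|\,\partial_3\alpha')=m\cdot Rp',
\end{equation}
and
\begin{equation}\label{crossE}
\int_DQ(t,\cdot,RS_XR^T)=m\cdot Rp=A^0(t,R)m\cdot m .
\end{equation}
As maps into $\R^6\times W^{1,2}(D)$ and $L^2(D)$, both $X$ and $\Sigma$ are bounded, measurable in $t$ and uniformly Lipschitz in $R$. Reflect and mollify them in $t$, and cut off $X$ near $t=0,1$. This gives maps $X^\delta,\Sigma^\delta$, Lipschitz in $(t,R)$, which converge as $\delta\to0$ in $L^2$ with respect to $t$ and in the supremum norm with respect to $R$. The right-hand side of \eqref{crossEL} does not depend on $t$, so $\Sigma^\delta$ still satisfies \eqref{crossEL}.

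From now on these maps are evaluated at $t=z_1/N$ and $R=R_{0,h}(s)$. Put $S=RS_XR^T$ and $u=u_{(m,0)}$. We show that $e(u)-S\to0$ in $L^2(\mu)$. The function $\kappa(z_1)=1/N+h|R_{0,h}'(s)|$ is bounded and satisfies $\frac1N\int_0^N\kappa^2\to0$. Moreover
\begin{equation}\label{kappa}
|h^{-1}\nabla\Psi_h-R|+|\partial_1R|\le C\kappa .
\end{equation}

\emph{Step 1: $\Lh S$ is almost in equilibrium.} Let $(\eta,w)$ be the pair of $u$, and let $\omega_k$ be the rotation vector of $\eta_k$. A tilde denotes the operation $f\mapsto h^{-1}f\circ\Psi_h$. Changing variables and using \eqref{kappa}, we get
\[
\int R\Sigma^\delta R^T:e(u)\,d\mu=\frac1N\sum_k\int_{k-1}^k\!\int_D\Sigma^\delta:R^T(\tilde\eta_k\,|\,\partial_2\tilde w\,|\,\partial_3\tilde w)+\frac1N\int_ZR\Sigma^\delta e_1\cdot\partial_1\tilde w+o(1).
\]
The last integral term tends to $0$ after an integration by parts. Indeed, $\tilde w$ vanishes on the bases and $\|\partial_1(R\Sigma^\delta)\|_{L^2(D)}\le C_\delta\kappa$. On each cross section, $R^T\tilde\eta_k$ equals $(R^T\omega_k)\times\bar z$ plus a constant. By \eqref{crossEL} the first term is $\frac1N\sum_km\cdot\omega_k$, which equals $\int Q_h(x,e(u))\,d\mu$ by \eqref{EL}. Letting $\delta\to0$ after $h\to0$, we find
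\begin{equation}\label{step1}
\int\Lh(S-e(u)):e(u)\,d\mu\to0 .
\end{equation}

\emph{Step 2: $S$ is almost compatible.} Write $X^\delta=(p^\delta,b^\delta,\alpha^\delta)$, and let $\psi(z_1)=-\frac12(z_1-k+\frac12)^2$ on $[k-1,k]$. Define a clamped pair by
\[
\eta_k^\delta(x)=Rp^\delta\times(x-\gamma_h)+hRb^\delta,\qquad\tilde w^\delta=R(\alpha^\delta+\psi\,p^\delta\times e_1),
\]
where the coefficients of $\eta_k^\delta$ are evaluated at $z_1=k-\frac12$. For $z_1\in(k-1,k)$, up to errors bounded in $L^2(D)$ by $C_\delta(\kappa+\int_{k-1}^k\kappa)$, we have
\[
R^T\tilde\eta_k^\delta=p^\delta\times\bar z+b^\delta-\psi'\,p^\delta\times e_1,\qquad
R^T\nabla\tilde w^\delta=(\psi'\,p^\delta\times e_1\,|\,\partial_2\alpha^\delta\,|\,\partial_3\alpha^\delta).
\]
The terms containing $\psi'$ cancel, so $e(\eta^\delta,w^\delta)-RS_{X^\delta}R^T\to0$ in $L^2(\mu)$. Insert this pair in \eqref{EL}, and let $h\to0$ and then $\delta\to0$. We obtain $\int\Lh e(u):S\,d\mu-\int_0^1m\cdot Rp\,dt\to0$. By \eqref{crossE} this means
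\begin{equation}\label{step2}
\int\Lh(e(u)-S):S\,d\mu\to0 .
\end{equation}

Adding \eqref{step1} and \eqref{step2} gives $e(u)-S\to0$ in $L^2(\mu)$. By \eqref{compliance} and \eqref{crossE}, it follows that
\[
\sum_k\Big|\int_{I_k}\big(A_h-A^0(t,R_{0,h})\big)\,dt\Big|\to0 .
\]
The theorem follows, because $\bar\gamma_h$ is constant on each $I_k$ and $|\bar\gamma_h(t)-\gamma_h(L_ht)|\le Ch$.
\end{proof}

\begin{rem}[A fixed mid-fiber]
Let $\gamma$, $R_0$ and $L$ be independent of $h$. Then $\C=T_\gamma A^0T_\gamma^T$, so finite energy requires $\overline R^Tg'=T_\gamma\omega$ for some $\omega$. Put $s=Lt$, $v(s)=g(t)(\gamma(s))$ and $R=\overline RR_0$. The constraint becomes $v'=Re_1$. With derivatives in $s$, we have $R^TR'-R_0^TR_0'=R_0^T\overline R^T\overline R'R_0$. Hence, in the notation of \cite{S06},
\[
\mathcal I(g)=\frac L2\int_0^LQ_2\big(s,R^TR'-R_0^TR_0'\big)\,ds,\qquad N^2E_h=(L+o(1))\,\frac{\tilde I^{(h)}}{h^2}.
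\]
The last assertion of Theorem~\ref{bending}(a) gives the strong $L^2$ convergence of the scaled gradients. We thus recover the compactness theorem and both bounds of \cite[Section 3]{S06}.
\end{rem}

\begin{rem}[Helical springs]
Let $\gamma_h$ be a helix of radius $r$ and height $H$ around the $x_3$-axis, with $j_h\to\infty$ turns and $j_hh\to0$. Let $D$ be a disc and let the material be homogeneous and isotropic. Then $B=\diag(B_t,B_b,B_b)$, where $B_t$ and $B_b$ are the torsional and bending stiffnesses. Put $\bar m=m-Hte_3\times n$. In the cylindrical basis $(e_r,e_\varphi,e_3)$, the vector $T_{\gamma_h}^T\lambda$ has components $(\bar m_r,\ \bar m_\varphi+rn_3,\ \bar m_3-rn_\varphi)$, and the tangent is $e_\varphi+o(1)$. Averaging over $\varphi$ in Theorem~\ref{tube} gives
\[
\C\lambda\cdot\lambda=\frac{B_b+B_t}{2B_bB_t}|\bar m_\perp|^2+\frac{\bar m_3^2}{B_b}+\frac{r^2}{2B_b}|n_\perp|^2+\frac{r^2}{B_t}n_3^2 ,
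\]
where $\perp$ denotes the part orthogonal to $e_3$. Let $v(t)=g(t)(Hte_3)$ be the deformed axis, and let $a=\overline R^Tv'-He_3$. By \eqref{dual},
\[
\mathcal I(g)=\frac12\int_0^1\Big(\frac{2B_bB_t}{B_b+B_t}|\omega_\perp|^2+B_b\,\omega_3^2+\frac{2B_b}{r^2}|a_\perp|^2+\frac{B_t}{r^2}a_3^2\Big)dt .
\]
The four terms measure bending, twist, shear and extension, with the classical constants of the equivalent rod (compare \cite{H}).
\end{rem}

\subsection{The class of all limits}
Given $\Lambda\ge1$, we call a symmetric $6\times6$ matrix $\C$ \emph{$\Lambda$-admissible} if it satisfies \eqref{cauchy} and there are three points $q_1,q_2,q_3$, not necessarily distinct, with $|q_i|\le\Lambda$ and
\begin{equation}\label{three}
\Lambda^{-1}\mathbb J\le\C\le\Lambda\mathbb J,\qquad\text{where}\quad\mathbb J\lambda\cdot\lambda=\sum_{i=1}^3|m-q_i\times n|^2 .
\end{equation}
The rank of $\C$ is $3$ if the points coincide, $5$ if they span a line, and $6$ otherwise. On a compact set of positive definite matrices, \eqref{three} is automatic for large $\Lambda$: take the points $0,e_1,e_2$.

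We need an algebraic lemma and a suitable cross section.

\begin{lem}\label{algebra}
For every $\Lambda$ there are $J\in\mathbb N$ and $\delta_0,\Lambda'>0$ with the following property. For every $\Lambda$-admissible $\C$ there are points $p_1,\dots,p_J$ with $|p_j|\le\Lambda'$ and unit vectors $\tau_1,\dots,\tau_J$ such that, for any symmetric matrices $A_j$ with $|A_j-\tau_j\otimes\tau_j|\le\delta_0$,
\[
\C=\sum_{j=1}^Jc_j\,T_{p_j}A_jT_{p_j}^T\qquad\text{for some }c_j\ge0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: normalization.} For $\bar x\in\R^3$ and $O\in SO(3)$, let $\mathbb G(\omega,b)=(O\omega,Ob+\bar x\times O\omega)$. Then $T_{\bar x+Ox}O=\mathbb GT_x$, and $\mathbb G$ preserves the form $\omega\cdot b$. Hence $\C\mapsto\mathbb G\C\mathbb G^T$ preserves \eqref{cauchy}, and we may change Euclidean coordinates. We assume that $\sum_iq_i=0$ and $\sum_iq_i\otimes q_i=\diag(\alpha^2,\beta^2,0)$, with $\alpha\ge\beta\ge0$. Then
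\[
\mathbb J=\diag(3,3,3,\beta^2,\alpha^2,\alpha^2+\beta^2),\qquad\mathbb D^2\le\mathbb J\le3\mathbb D^2,\qquad\mathbb D:=\diag(1,1,1,\beta,\alpha,\alpha).
\]
Thus $\C=\mathbb D\C'\mathbb D$ with $\Lambda^{-1}Id\le\C'\le3\Lambda\,Id$. The rows and columns of $\C'$ corresponding to zero diagonal entries of $\mathbb D$ are taken from the identity. Let $\rho=\beta/\alpha$, with $\rho=0$ if $\alpha=0$. By \eqref{cauchy}, $\C'$ belongs to the hyperplane of symmetric matrices
\[
\mathcal V_\rho=\{\mathbb B:\ \rho\,\mathbb B_{14}+\mathbb B_{25}+\mathbb B_{36}=0\}.
\]
For $p=(\alpha y_1,\beta y_2,\beta y_3)$ we have $T_p=\mathbb DT_y^\rho$, where
\[
T_y^\rho\omega=(\omega,\ y_2\omega_3-y_3\omega_2,\ \rho y_3\omega_1-y_1\omega_3,\ y_1\omega_2-\rho y_2\omega_1).
\]
It suffices to prove the assertion for $\C'$, with $T^\rho_y$ in place of $T_p$.

\emph{Step 2: fixed $\rho$.} Let $\mathbb K$ be the symmetric matrix of the form $\rho\omega_1b_1+\omega_2b_2+\omega_3b_3$, so that $\mathcal V_\rho=\{\tr(\mathbb K\mathbb B)=0\}$. Every vector $T_y^\rho\omega$ is null for this form. Hence $T_y^\rho A(T_y^\rho)^T\in\mathcal V_\rho$ for every symmetric $A$.

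If $(\omega_2,\omega_3)\ne0$, the last three components of $T_y^\rho\omega$ form a linear function of $y$ of rank two, as one sees by taking $y=e_1$ and $y=(0,\omega_3,-\omega_2)$. So every null vector $(\omega,b)$ with $(\omega_2,\omega_3)\ne0$ has the form $T_y^\rho\omega$. These vectors are dense in the null cone, since $(\omega_2,\omega_3)$ may be perturbed orthogonally to $(b_2,b_3)$.

Let $\mathbb B\in\mathcal V_\rho$ be positive semidefinite. The matrix $\mathbb B^{1/2}\mathbb K\mathbb B^{1/2}$ is traceless, so it has zero diagonal in some orthonormal basis $(f_i)$. Then $\mathbb B=\sum_i\mathbb B^{1/2}f_i\otimes\mathbb B^{1/2}f_i$, and all the vectors $\mathbb B^{1/2}f_i$ are null. Therefore $\mathbb B$ lies in the closure of the convex cone generated by the matrices $T_y^\rho(\tau\otimes\tau)(T_y^\rho)^T$ with $|\tau|=1$. A convex set and its closure have the same interior. Since $\C'$ is positive definite, it is interior to this cone, relative to $\mathcal V_\rho$. Surrounding it by a small simplex, we see that it is interior to a cone generated by finitely many of these matrices.

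\emph{Step 3: uniformity.} Identify all the spaces $\mathcal V_\rho$ with $\R^{20}$ by dropping the entry $\mathbb B_{36}$. Being interior to a finitely generated cone is an open condition on the point and on the generators. The conclusion of Step~2 thus persists under small changes of $\rho$, of $\C'$ and of the matrices $\tau\otimes\tau$. The set
\[
\{(\rho,\C'):\ \rho\in[0,1],\ \C'\in\mathcal V_\rho,\ \Lambda^{-1}Id\le\C'\le3\Lambda\,Id\}
\]
is compact. Hence one finite family $(y_j,\tau_j)$ and one $\delta_0$ serve for all its elements.
\end{proof}

\begin{lem}\label{cross}
Let $Q$ be independent of the position and let $\delta_0>0$. There is a cross section $D$ such that $|A^0(R)/\tr A^0(R)-Re_1\otimes Re_1|\le\delta_0$ for all $R\in SO(3)$.
\end{lem}

\begin{proof}
Let $D$ be the cross $\big((-1,1)\times(-\delta,\delta)\big)\cup\big((-\delta,\delta)\times(-1,1)\big)$. Up to the factors $K^{\pm1}$, the form $B(R)$ equals the one obtained from $Q(G)=|\sym G|^2$, which is $\diag(J_D/2,I_D,I_D)$. Here
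\[
I_D=\int_Dz_2^2\ge\delta,\qquad J_D=\min_f\int_D\big((\partial_2f-z_3)^2+(\partial_3f+z_2)^2\big).
\]
Take $f=z_2\chi(z_3)-z_3\chi(z_2)$, with $\chi(a)=\operatorname{sgn}(a)(|a|-\delta)_+$. Both brackets are then at most $2\delta$ in modulus, so $J_D\le64\delta^3$. Therefore the positive definite matrix $B(R)^{-1}$ has first diagonal entry at least $\delta^{-3}/C$, and the other two at most $C/\delta$. Divided by its trace, it tends to $e_1\otimes e_1$ as $\delta\to0$, uniformly in $R$.
\end{proof}

We can now describe all the functionals that arise in Section~3.

\begin{thm}\label{closure}
For a measurable field $\C$ of symmetric $6\times6$ matrices on $(0,1)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\C_h\ws\C$ for some sequence of beams satisfying \textup{(G)} and \textup{(W1)--(W3)};
\item[(ii)] there is $\Lambda$ such that $\C(t)$ is $\Lambda$-admissible for a.e.\ $t$.
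\end{itemize}
If \textup{(ii)} holds and $W=W(F)$ is any homogeneous density satisfying \textup{(W1)--(W3)}, then in \textup{(i)} one can take $W_h=W$, and for $\Omega_h$ tubes of constant cross section around smooth simple curves.

If \textup{(i)} holds, then $\C$ has rank $3$ a.e.\ if and only if $\bar\gamma_h$ converges strongly in $L^2$. In this case, with $\gamma$ the limit, $A_h$ has a weak$^*$ limit $A$ and the functional is of Kirchhoff type:
\begin{equation}\label{kirchhoff}
I(\xi)=\frac12\int_0^1A^{-1}\omega\cdot\omega\,dt\quad\text{if }\xi=T_\gamma\omega,\qquad I(\xi)=+\infty\quad\text{otherwise}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: necessity.} The lower left block of $T_xAT_x^T$ is the product of a skew-symmetric and a symmetric matrix, so it is traceless. Thus $\C_h$, and hence $\C$, satisfies \eqref{cauchy}.

Along a subsequence, $\bar\gamma_h\ws\gamma$ and $(\bar\gamma_h-\gamma)\otimes(\bar\gamma_h-\gamma)\ws\sum_{i=1}^3a_i\otimes a_i$, with orthogonal vectors $a_i(t)$ such that $|a_1|\ge|a_2|\ge|a_3|$. Since $C^{-1}Id\le A_h\le C\,Id$, the form $\C\lambda\cdot\lambda$ is uniformly comparable to the weak limit of $|m-\bar\gamma_h\times n|^2$, namely
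\begin{equation}\label{variance}
|m-\gamma\times n|^2+\sum_{i=1}^3|a_i\times n|^2 .
\end{equation}
Moreover $|a_3\times n|^2\le|a_2|^2|n|^2\le|a_1\times n|^2+|a_2\times n|^2$. Hence \eqref{three} holds with the points $\gamma$, $\gamma+a_1$, $\gamma+a_2$.

By \eqref{variance}, the rank is $3$ a.e.\ exactly when all the $a_i$ vanish, that is, when the subsequence converges strongly. Then $\gamma$ is determined by the kernel of $\C$, so the whole sequence converges. Since $A_h$ is the upper left block of $\C_h$, it converges weakly$^*$. Thus $\C=T_\gamma AT_\gamma^T$, which gives \eqref{kirchhoff}.

\emph{Step 2: decomposition of an admissible field.} Assume (ii). Take $\delta_0$ from Lemma~\ref{algebra} and then $D$ from Lemma~\ref{cross}. Put $R_*=\diag(-1,-1,1)$ and
\[
\bar A(R)=\tfrac12\big(A^0(R)+A^0(RR_*)\big),\qquad\mathbb B(p,R)=T_p\bar A(R)T_p^T .
\]
By convexity, $\bar A(R)/\tr\bar A(R)$ is within $\delta_0$ of $Re_1\otimes Re_1$. Lemma~\ref{algebra} therefore gives
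\[
\C(t)=\sum_{j=1}^Jc_j(t)\,\mathbb B(p_j(t),R_j(t)),\qquad c_j\ge0,\quad|p_j|\le\Lambda',\quad R_j\in SO(3).
\]
Taking the trace of the upper left block, we see that $c=\sum_jc_j$ is bounded above and away from zero. The functions $c_j,p_j,R_j$ can be chosen measurable, because a continuous map on a compact metric space has a Borel right inverse on its image.

A dilation of $D$ by a factor $a$ multiplies $A^0$ by $a^{-4}$, so we may assume $\int_0^1c\,dt=1$. Then $\varphi(t)=\int_0^tc$ is a bi-Lipschitz map of $[0,1]$ onto itself. The field $\widetilde\C=(\C/c)\circ\varphi^{-1}$ is a measurable convex combination of matrices $\mathbb B(p,R)$ with $|p|\le\Lambda'$. Approximating by step functions and subdividing according to the weights, we see that it is a weak$^*$ limit of step functions whose values are such matrices.

\emph{Step 3: construction of the beams.} Consider one of these step functions, with values $\mathbb B(p_i,R_i)$ on consecutive intervals of lengths $l_i$. For a large integer $M$, let a polygonal path make $\lfloor M^2l_i\rfloor$ round trips along the segment from $p_i$ to $p_i+M^{-1}R_ie_1$, and then move on to $p_{i+1}$. Attach the frame $R_i$ to the outward trips and $R_iR_*$ to the return trips. The $i$-th group of trips has length $2Ml_i+o(1)$, while the connections have bounded total length.

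Round off the corners and the U-turns. Since simple arcs are $C^1$-dense among immersed arcs in $\R^3$, a small perturbation gives a smooth simple curve $\gamma$. It carries a smooth adapted frame $R_0$ which is as close as we wish to the prescribed one, outside a set of arbitrarily small length. As $M\to\infty$, the field $T_\gamma A^0(R_0)T_\gamma^T$, as a function of normalized arc length, converges weakly$^*$ to the given step function.

All these fields are uniformly bounded, so a diagonal sequence of framed curves has limit $\widetilde\C$. Run through this sequence so slowly, as $h\to0$, that the maps \eqref{tubemap} are one-to-one and $h\|R_{0,h}'\|_{L^\infty}\to0$. Then (G) and \eqref{slow} hold, and Theorem~\ref{tube} gives $\C_h\ws\widetilde\C$.

Finally, relabel the cross sections, replacing $\Psi_h(z)$ by $\Psi_h(N\varphi(z_1/N),z_2,z_3)$. By the observation following \eqref{slow}, (G) still holds with a larger $K$. The body, the measure $\mu$ and the solutions $u_\lambda$ are unchanged, while $t_h$ becomes $\varphi^{-1}\circ t_h$. By \eqref{gram}, the limit of $\C_h\lambda\cdot\lambda\,dt$ is the limit of the images under $t_h$ of the measures $Q_h(x,e(u_\lambda))\,\mu$. The new limit is therefore $\varphi'\,\widetilde\C\circ\varphi=\C$.
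\end{proof}

\begin{rem}
If the length $Nh$ stays bounded, the functions $\bar\gamma_h$ are within $Ch$ of equi-Lipschitz curves, so the vectors $a_i$ in \eqref{variance} vanish. Corners, wrinkles and microstructure in a beam of bounded length can thus change the limiting curve and stiffness, but not the form \eqref{kirchhoff} of the theory. Extension and shear appear only when the length diverges.
\end{rem}

\end{document}
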